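\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Depth 2 inclusions and measured quantum groupoids]{Depth 2 inclusions and measured quantum groupoids: the modular and regularity hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of M. Enock attaches a measured quantum groupoid to a depth 2 inclusion $M_0\subset M_1$ with a regular operator-valued weight, provided that $M'_0\cap M_1$ carries a weight invariant under the modular group of this operator-valued weight. We replace this proviso by a necessary and sufficient condition on the inclusion. It concerns only the center of the finite part of $M'_0\cap M_1$, and it always holds once $M_1$ is tensored by a type $\mathrm{I}_\infty$ factor. We show that every flow occurs as such a modular group, so that the condition can fail, even for injective factors. Finally, we construct an irreducible depth 2 inclusion of $\mathrm{II}_\infty$ factors which has no regular operator-valued weight.
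\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\subsection{}
Let $M_0\subset M_1\subset M_2\subset\dots$ be the Jones tower of an inclusion of von Neumann algebras. Suppose that the inclusion has depth 2 and carries a regular operator-valued weight $T_1$ (see \ref{tower}). If it is irreducible, then $M'_0\cap M_2$ is a locally compact quantum group ([EN], [E1]). In general, M. Enock and J.-M. Vallin [EV] showed that $M'_0\cap M_2$ is a Hopf-bimodule with basis $N=M'_0\cap M_1$.

\subsection{}
To obtain a measured quantum groupoid in the sense of F. Lesieur [L], with its antipode, scaling group and modulus, Enock [E2] made one more assumption: some normal semi-finite faithful weight on $N$ is invariant under the modular group $\sigma^{T_1}$. We call it the \emph{modular hypothesis}. Enock later proved that crossed products by measured quantum groupoids give regular depth 2 inclusions [E3], and that every measured quantum groupoid comes from such an inclusion [E4]. Both hypotheses are kept in these works, and we know of no earlier result telling whether either of them is automatic. The present article answers these two questions.

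\subsection{}
We first find the exact range of the construction. Regularity turns out to be a property of the inclusion, and so does the restriction of $\sigma^{T_1}$ to the center of $N$, which we call the \emph{central flow}. We prove (\ref{main}) that \emph{the construction gives a measured quantum groupoid, for some choice of the weights, if and only if the central flow has an invariant measure on the finite part of $N$}. In particular, no modular hypothesis is needed when $N$ is properly infinite, when its center is atomic, or when $M_0$ and $M_1$ are semi-finite (\ref{cases}). For an arbitrary regular depth 2 inclusion, none is needed after $M_1$ is replaced by $M_1\otimes\cL(\ell^2)$ (\ref{stable}).

\subsection{}
One would like to remove the condition altogether. This is impossible: \emph{every flow on a von Neumann algebra with separable predual is the flow $\sigma^{T_1}$ of a regular depth 2 inclusion} (\ref{real}). Hence there are regular depth 2 inclusions of injective factors for which no choice of the weights gives a measured quantum groupoid (\ref{counter}).

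Regularity cannot be removed either: \emph{there is an irreducible depth 2 inclusion of $\mathrm{II}_\infty$ factors which has operator-valued weights, but no regular one} (\ref{nonreg}). It is not the crossed product by an action of any locally compact quantum group, or of any measured quantum groupoid.

\subsection{}
Several ideas are borrowed. The stabilization in \ref{infinite} is that of Connes and Takesaki [CT]; Enock and Timmermann [ET] have a related existence result for invariant weights on properly infinite Yetter-Drinfel'd algebras. The construction \ref{cross} is a variant of Wassermann's construction of subfactors from group actions [Wa]. The last example starts from a half-sided modular inclusion ([B], [Wi]), and uses infinite free products to make a relative commutant trivial, as Longo, Tanimoto and Ueda did in [LTU].

\subsection{}
Chapter \ref{pr} collects the results that we quote. Chapter \ref{change} studies the dependence on $T_1$, and chapter \ref{basis} contains the criterion. Chapter \ref{fixed} gives a way of producing regular depth 2 inclusions, which is used in chapter \ref{flows} to realize all flows. The non-regular inclusion is built in chapter \ref{last}.

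\section{Preliminaries}
\label{pr}
This chapter fixes notations for operator-valued weights (\ref{ovw}), Jones towers (\ref{tower}), measured quantum groupoids (\ref{mqg}) and crossed products (\ref{cp}). Unless otherwise stated, weights and operator-valued weights are normal, semi-finite and faithful. A \emph{flow} is a continuous one-parameter automorphism group.

\subsection{Operator-valued weights [H1], [H2], [T]}
\label{ovw}
For $P\subset M$, let $\cP(M,P)$ be the set of operator-valued weights from $M$ to $P$. Let $T\in\cP(M,P)$, let $\psi$ be a weight on $P$, and put $\varphi=\psi\circ T$.

(a) The flow $\sigma^\varphi$ extends $\sigma^\psi$, and its restriction $\sigma^T$ to $P'\cap M$ does not depend on $\psi$. Conversely, a weight on $M$ whose modular group extends $\sigma^\psi$ is the composition of $\psi$ with a unique element of $\cP(M,P)$.

(b) If $T'\in\cP(M,P)$, then $u_t=(DT':DT)_t$ is a $\sigma^T$-cocycle in $P'\cap M$, and $\sigma^{T'}_t=\Ad u_t\circ\sigma^T_t$. By (a) and Connes' converse theorem, every $\sigma^T$-cocycle in $P'\cap M$ is obtained in this way.

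(c) For any weight $\phi$, we have $c\in D(\sigma^\phi_{-i})$ and $\sigma^\phi_{-i}(c)=y$ if and only if $c\gN_\phi^*\subset\gN_\phi^*$, $\gN_\phi y\subset\gN_\phi$, and $\phi(cx)=\phi(xy)$ for all $x\in\gM_\phi$. If $\alpha$ is a flow on a subalgebra and $\alpha_{-i}\subset\sigma^\phi_{-i}$, then $\sigma^\phi$ extends $\alpha$.

For $a\in\gN_T$, the operator $\Lambda_T(a):L^2(P)\to L^2(M)$ is given by $\Lambda_T(a)\Lambda_\psi(z)=\Lambda_\varphi(az)$. It commutes with the right actions of $P$. We have $\Lambda_T(b)^*\Lambda_T(a)=T(b^*a)$, and $\Lambda_T(xay)=x\Lambda_T(a)y$ for $x\in M$, $y\in P$. The set $\gN_T\cap\gN_\varphi$ is a core for $\Lambda_\varphi$ ([EN], 10.6). Writing $J=J_\varphi$, we have
\begin{equation}
\label{closed}
JyJ\Lambda_T(a)\Lambda_\psi(z)=azJ\Lambda_\varphi(y)\qquad(y\in\gN_\varphi,\ z\in\gN_\psi).
\end{equation}
If $y\in P'\cap M$ is entire for $\sigma^T$, then $ay\in\gN_T$ and ([E3], 2.2.2)
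\begin{equation}
\label{right}
\Lambda_T(ay)=J\sigma^T_{i/2}(y)^*J\Lambda_T(a).
\end{equation}

Let $Q$ be a von Neumann subalgebra of $P$. Then $T$ restricts to a normal faithful operator-valued weight from $Q'\cap M$ to $Q'\cap P$. We say that $T$ is \emph{semi-finite over $Q$} if this restriction is semi-finite. We say that $T$ is \emph{total over $Q$} if, moreover, the vectors $\Lambda_T(a)\xi$, with $a\in\gN_T\cap Q'$ and $\xi\in L^2(P)$, are total in $L^2(M)$. Both properties are stable under tensor products.

\subsection{Jones' tower [EN], [E2]}
\label{tower}
Let $M_0\subset M_1$ be an inclusion. We put $H_i=L^2(M_i)$, with conjugation $J_i$, and $M_{i+1}=J_iM'_{i-1}J_i$; this tower does not depend on any choice of weights. Each $T_1\in\cP(M_1,M_0)$ canonically determines $T_i\in\cP(M_i,M_{i-1})$, compatibly with isomorphisms and tensor products. We write $N=M'_0\cap M_1$ and $j_1(x)=J_1x^*J_1$. Then $j_1(N)=M'_1\cap M_2$, and ([E2], 4.1)
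\begin{equation}
\label{mirror}
\sigma_t^{T_2}(j_1(x))=j_1(\sigma_t^{T_1}(x))\qquad(x\in N).
\end{equation}
The inclusion has \emph{depth 2} if $N\subset M'_0\cap M_2\subset M'_0\cap M_3$ is a basic construction. The operator-valued weight $T_1$ is \emph{regular} if $T_2$ is semi-finite over $M_0$ and $T_3$ is semi-finite over $M_1$. The restriction of $T_2$ to $M'_0\cap M_2$ is denoted by $\tilde T_2$.

\subsection{Measured quantum groupoids [L], [E2], [E3], [E4]}
\label{mqg}
We use only one axiom of a measured quantum groupoid $(N,M,\alpha,\beta,\Gamma,T_L,T_R,\nu)$ ([L], chapter 4; see also [E3], 3.8):

(a) there is a flow $\gamma$ on $N$ such that $\sigma_t^{T_L}\circ\beta=\beta\circ\gamma_t$ and $\nu\circ\gamma_t=\nu$.

Let $M_0\subset M_1$ be a depth 2 inclusion of $\sigma$-finite algebras, $T_1$ a regular operator-valued weight, $\Gamma$ the coproduct given by [EV], and $\chi$ a weight on $N$. We put
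\[\gG(T_1,\chi)=(N,\,M'_0\cap M_2,\,id,\,j_1,\,\Gamma,\,\tilde T_2,\,j_1\circ\tilde T_2\circ j_1,\,\chi).\]
Enock's theorem ([E2], 8.2 and 8.3; we follow the formulation of [E4], 2.5) is:

(b) if $\chi$ is invariant under $\sigma^{T_1}$, then $\gG(T_1,\chi)$ is a measured quantum groupoid. Moreover, the opposite of its dual acts on $M_1$, with invariant subalgebra $M_0$ and crossed product $M_2$.

In the other direction, we shall use:

(c) for any action of a measured quantum groupoid $\gG$ on $B$, the inclusion $B\subset B\rtimes\gG$ has depth 2 and the dual operator-valued weight is regular ([E3], 13.9 and 13.10). If the action is outer, this operator-valued weight satisfies the modular hypothesis ([E4], 3.1).

\subsection{Crossed products ([T], chapter X)}
\label{cp}
Let $\theta$ be an action of $G=\R^n$ on $S\subset\cL(H)$, implemented by a unitary representation $u$. The algebra $S\rtimes G$ is generated on $L^2(G)\otimes H$ by the operators $\pi(x)=\int^\oplus\theta_{-g}(x)\,dg$ and the translations $\lambda_g$. We often omit $\pi$.

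(a) Its commutant is generated by $1\otimes S'$ and the $\lambda_{-g}\otimes u_g$. Equivalently, $S\rtimes G$ is the fixed point algebra of $\Ad\lambda_{-g}\otimes\theta_g$ in $\cL(L^2(G))\otimes S$.

(b) The dual action $\hat\theta$ has fixed point algebra $S$, and $\int\hat\theta_p\,dp$ belongs to $\cP(S\rtimes G,S)$. Composing it with a weight $\psi$ on $S$ gives the dual weight $\tilde\psi$, whose modular group extends $\sigma^\psi$. If $H=L^2(S)$ and $u$ is the canonical implementation, then $L^2(S\rtimes G)=L^2(G)\otimes H$ and, for $f\in C_c(G)$ and $x\in\gN_\psi$,
\[\Lambda_{\tilde\psi}(\lambda(f)\pi(x))=f\otimes\Lambda_\psi(x).\]
The modular conjugation transforms $\pi(x)$ into $1\otimes J_\psi xJ_\psi$, and $\lambda_g$ into $\lambda_{-g}\otimes u_g$.

(c) An action of a group $G$ on a factor $F$ is \emph{strictly outer} if $F'\cap(F\rtimes G)=\C$. Every second countable locally compact group has a strictly outer action on the hyperfinite $\mathrm{II}_1$ factor [V].

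\section{Changing the operator-valued weight}
\label{change}
We show that regularity does not depend on $T_1$, and that the modular hypothesis is necessary in \ref{mqg}(b) (\ref{indep}). The case $Q=P$ of \ref{semifinite} is due to Haagerup [H2]. For a Jones tower satisfying the modular hypothesis, \ref{restrict} is ([E2], 4.8(iv)).

\subsection{Lemma}
\label{semifinite}
{\it Let $Q\subset P\subset M$ and $T,T'\in\cP(M,P)$. If $T$ is semi-finite over $Q$, so is $T'$.}

\begin{proof}
Define $\Theta\in\cP(M\otimes M_2(\C),P\otimes1)$ by $\Theta(x)=T(x_{11})+T'(x_{22})$. The flow $\sigma^\Theta$ fixes $1\otimes e_{11}$ and $1\otimes e_{22}$, so it preserves $(P'\cap M)\otimes e_{12}$. Gaussian averages of $1\otimes e_{12}$ give entire elements $y_n\otimes e_{12}$, where $y_n\in P'\cap M$ tends strongly to $1$.

Let $a\in\gN_T\cap Q'$. Then $a\otimes e_{11}\in\gN_\Theta$, so $ay_n\otimes e_{12}\in\gN_\Theta$ by (\ref{right}). This means that $ay_n\in\gN_{T'}$. As $ay_n$ commutes with $Q$ and tends to $a$, the weak closure of $\gN_{T'}\cap Q'$ contains $\gN_T\cap Q'$, hence $Q'\cap M$.
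\end{proof}

\subsection{Lemma}
\label{restrict}
{\it Let $T\in\cP(M,P)$ be semi-finite over $Q$, and let $\tilde T$ be its restriction to $Q'\cap M$. Then $\sigma^{\tilde T}$ and $\sigma^T$ coincide on $P'\cap M$.}

\begin{proof}
Let $\chi$ be a weight on $Q'\cap P$, and $\phi=\chi\circ\tilde T$. Let $y\in P'\cap M$ be entire for $\sigma^T$, and $c=\sigma_i^T(y)$. We have $\sigma^T_{i/2}(c^*)^*=\sigma^T_{i/2}(y)$. So (\ref{right}) gives, for $a,b\in\gN_T$ and $k=\|\sigma^T_{i/2}(y)\|^2$,
\[T((ay)^*ay)\leq kT(a^*a),\qquad T((bc^*)^*bc^*)\leq kT(b^*b),\]
\[T(b^*ay)=T(cb^*a).\]
Apply $\chi$ to these relations, with $a$ and $b$ in the core $\gN_{\tilde T}\cap\gN_\phi$. Since $\Lambda_\phi$ is closed, we get $\gN_\phi y\subset\gN_\phi$, $\gN_\phi c^*\subset\gN_\phi$, and $\phi(b^*ay)=\phi(cb^*a)$ for all $a,b\in\gN_\phi$. By \ref{ovw}(c), $\sigma^\phi_{-i}(c)=y=\sigma^T_{-i}(c)$. The entire elements form a core for $\sigma^T_{-i}$, so $\sigma^T_{-i}\subset\sigma^\phi_{-i}$, and \ref{ovw}(c) gives the result.
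\end{proof}

\subsection{Theorem}
\label{indep}
{\it Let $M_0\subset M_1$ be a depth 2 inclusion of $\sigma$-finite von Neumann algebras which has a regular operator-valued weight. Then:

(i) every $T_1\in\cP(M_1,M_0)$ is regular;

(ii) the restriction of $\sigma^{T_1}$ to $Z(N)$ does not depend on $T_1$; we call it the central flow of the inclusion;

(iii) $\gG(T_1,\chi)$ is a measured quantum groupoid if and only if $\chi$ is invariant under $\sigma^{T_1}$.}

\begin{proof}
Apply \ref{semifinite} to $M_0\subset M_1\subset M_2$ and to $M_1\subset M_2\subset M_3$ to get (i). Assertion (ii) follows from \ref{ovw}(b). By \ref{restrict} and (\ref{mirror}), we have $\sigma_t^{\tilde T_2}\circ j_1=j_1\circ\sigma_t^{T_1}$ on $N$. So, if $\gG(T_1,\chi)$ is a measured quantum groupoid, the flow $\gamma$ of \ref{mqg}(a) is $\sigma^{T_1}$, and it preserves $\chi$. The converse is \ref{mqg}(b).
\end{proof}

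\subsection{Example}
\label{scalars}
Let $\Phi$ be a weight on a von Neumann algebra $Q$. The tower of $\C\subset Q$ is
\[\C\subset Q\subset\cL(L^2(Q))\subset\cL(L^2(Q))\otimes Q.\]
It is equal to its derived tower, so the depth is 2. Any operator-valued weight is total over $\C$. The operator-valued weight $id\otimes\Phi$ is semi-finite over $Q\otimes1$, because $1\otimes\gN_\Phi$ commutes with $Q\otimes 1$. By \ref{semifinite}, $\Phi$ is regular.

\section{Invariant weights on the basis}
\label{basis}
By \ref{indep}, we are free to perturb $\sigma^{T_1}$ by any cocycle. We treat the properly infinite and the finite parts of $N$ separately, and obtain the criterion \ref{main} and the unconditional result \ref{stable}.

\subsection{Lemma}
\label{infinite}
{\it Let $\gamma$ be a flow on a properly infinite von Neumann algebra $N$. There is a $\gamma$-cocycle $u$ such that $\Ad u_t\circ\gamma_t$ has an invariant weight.}

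\begin{proof}
Choose a sequence of isometries $v_i\in N$ with $\sum v_iv_i^*=1$. Then $\sum v_i\gamma_t(v_i^*)$ is a $\gamma$-cocycle, and the perturbed flow sends $v_ixv_j^*$ to $v_i\gamma_t(x)v_j^*$. This flow is therefore conjugate to $\gamma\otimes id$ on $N\otimes\cL(L^2(\R))$. A second perturbation, by $1\otimes\lambda_t$, gives $\gamma'_t=\gamma_t\otimes\Ad\lambda_t$.

Now $E=\int\gamma'_t\,dt$ is a normal faithful operator-valued weight onto the fixed points of $\gamma'$. It is semi-finite, being bounded on the projections $1\otimes 1_{[-n,n]}$. The composition of $E$ with any weight on the fixed points is invariant under $\gamma'$.
\end{proof}

\subsection{Lemma}
\label{finite}
{\it Let $\gamma$ be a flow on a finite and $\sigma$-finite von Neumann algebra $N$. Then $\gamma$ has an invariant weight if and only if its restriction to $Z(N)$ has one.}

\begin{proof}
The center-valued trace $\natural$ commutes with $\gamma$. So an invariant weight $\mu$ on $Z(N)$ gives the invariant weight $\mu\circ\natural$ on $N$.

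Conversely, let $\tau$ be a faithful normal tracial state, and write $\tau\circ\gamma_t=\tau(c_t\,\cdot)$, with $c_t$ affiliated to $Z(N)$. The invariance of a weight $\tau(k\,\cdot)$ means that $\gamma_{-t}(k)=c_t^{-1}k$. Write $Z(N)=L^\infty(Y)$, and $f(k)^\natural(y)=\int f\,d\mu_y$, where the $\mu_y$ are probability measures on $(0,\infty)$. For each $y$, the equation $\int s(s+m)^{-1}d\mu_y(s)=1/2$ has a unique solution $m(y)>0$, which is measurable in $y$. Thus there is a unique positive non-singular $m$ affiliated to $Z(N)$ such that
\[\big(k(k+m)^{-1}\big)^\natural=1/2.\]
Applying $\gamma_{-t}$, we see that $c_t\gamma_{-t}(m)$ satisfies the same equation. Hence $\gamma_{-t}(m)=c_t^{-1}m$, and $\tau(m\,\cdot)$ is an invariant weight on $Z(N)$.
\end{proof}

\subsection{Theorem}
\label{main}
{\it Let $M_0\subset M_1$ be a depth 2 inclusion of $\sigma$-finite von Neumann algebras which has a regular operator-valued weight. Let $z$ be the largest finite central projection of $N=M'_0\cap M_1$. The following are equivalent:

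(i) there are $T_1\in\cP(M_1,M_0)$ and a weight $\chi$ on $N$ such that $\gG(T_1,\chi)$ is a measured quantum groupoid;

(ii) some $T_1\in\cP(M_1,M_0)$ satisfies the modular hypothesis;

(iii) the central flow has an invariant weight on $Z(N)z$.}

\begin{proof}
The equivalence of (i) and (ii) is \ref{indep}. The projection $z$ is fixed by all automorphisms of $N$, so (ii) implies (iii) by \ref{finite}, applied to $Nz$.

Suppose (iii), and take any $T\in\cP(M_1,M_0)$. By \ref{finite}, $\sigma^T$ has an invariant weight on $Nz$. By \ref{infinite}, there is a cocycle $u$ in $N(1-z)$ such that $\Ad u_t\circ\sigma^T_t$ has an invariant weight on $N(1-z)$. By \ref{ovw}(b), there is $T_1$ with $(DT_1:DT)_t=z+u_t$. The sum of the two weights is invariant under $\sigma^{T_1}$.
\end{proof}

\subsection{Corollary}
\label{cases}
{\it The conditions of \ref{main} hold if $N$ is properly infinite, or if $Z(N)$ is atomic (for instance if $N$ is a factor), or if $M_0$ and $M_1$ are semi-finite.}

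\begin{proof}
In the first case $z=0$. In the second case, the central flow is trivial by continuity. In the third, \ref{ovw}(a) gives a trace-preserving $T_1$, and $\sigma^{T_1}$ is trivial.
\end{proof}

\subsection{Theorem}
\label{stable}
{\it Let $M_0\subset M_1$ be any depth 2 inclusion of $\sigma$-finite von Neumann algebras which has a regular operator-valued weight. Then $M_0\otimes1\subset M_1\otimes\cL(\ell^2)$ has depth 2, and has a regular operator-valued weight satisfying the modular hypothesis. Consequently:

(i) $(M'_0\cap M_2)\otimes\cL(\ell^2\otimes\ell^2)$ is a measured quantum groupoid with basis $N\otimes\cL(\ell^2)$;

(ii) a measured quantum groupoid acts on $M_1\otimes\cL(\ell^2)$, with invariant subalgebra $M_0\otimes1$ and crossed product $M_2\otimes\cL(\ell^2\otimes\ell^2)$.}

\begin{proof}
The new inclusion is the tensor product of the given one with $\C\subset\cL(\ell^2)$. By \ref{scalars}, it has depth 2 and a regular operator-valued weight. Its relative commutant $N\otimes\cL(\ell^2)$ is properly infinite, so \ref{cases} and \ref{mqg}(b) apply.
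\end{proof}

\section{Fixed points in the derived tower}
\label{fixed}
We give a sufficient condition for depth 2 (\ref{total}) and show that it passes to suitable fixed point algebras (\ref{average}). This produces new regular depth 2 inclusions from old ones (\ref{cross}). In this chapter, $G=\R^n$.

\subsection{Lemma}
\label{total}
{\it If some $T\in\cP(M_2,M_1)$ is total over $M_0$, then $M_0\subset M_1$ has depth 2.}

\begin{proof}
Let $A=M'_0\cap M_2$, let $\tilde T$ be the restriction of $T$ to $A$, let $\chi$ be a weight on $N$, and put $\phi=\chi\circ\tilde T$. For $a,b\in\gN_{\tilde T}\cap\gN_\phi$, the vectors $\Lambda_\phi(a)$ and $\Lambda_\phi(b)$ are bounded in the right $N$-module $L^2(A)$, and their $N$-valued product is $T(b^*a)$ ([E2], 2.3). Hence
\[U(\Lambda_\phi(a)\otimes_\chi\xi)=\Lambda_T(a)\xi\]
defines an isometry from $L^2(A)\otimes_\chi H_1$ to $H_2$. If $a\in\gN_{\tilde T}$ and $e\in\gN_\chi$, then $ae\in\gN_{\tilde T}\cap\gN_\phi$ and $\Lambda_T(ae)=\Lambda_T(a)e$. By totality, $U$ is onto.

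The unitary $U$ transforms $x\otimes1$ into $x$ for $x\in A$. It transforms $1\otimes x$ into $x$ for $x\in M_0$, and $1\otimes J_1yJ_1$ into $J_2yJ_2$ for $y\in M_1$. The algebras $M_0$ and $J_1M_1J_1$ generate the commutant $N'$ of $N$ on $H_1$. So $U^*(M'_0\cap M_3)U$ is the commutant of $1\otimes N'$, which is $J_\phi N'J_\phi\otimes1$, where the last commutant is taken on $L^2(A)$ ([E2], 2.6). This is the basic construction of $N\subset A$.
\end{proof}

\subsection{Definition}
Let $\theta$ be an action of $G$. A \emph{family of eigen-unitaries} is a strongly continuous family of unitaries $(w_p)_{p\in\R^n}$ such that $w_0=1$ and $\theta_g(w_p)=e^{ig\cdot p}w_p$. It is not required to be a representation.

\subsection{Lemma}
\label{average}
{\it Let $Q\subset P\subset M$, let $E\in\cP(M,P)$ be semi-finite over $Q$, and put $B=Q'\cap M$. Let $\theta$ be an action of $G$ on $M$ which preserves $Q$ and $P$, commutes with $E$, and has a family of eigen-unitaries in $Q'\cap P$. Then $E$ is semi-finite on $B^\theta$, and the sets $\Lambda_E(\gN_E\cap B^\theta)L^2(P)$ and $\Lambda_E(\gN_E\cap B)L^2(P)$ have the same closed linear span.}

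\begin{proof}
Let $f\in C_c(\R^n)$ be positive with integral $1$, and $v=\int f(p)w_p\,dp$. By Plancherel's formula, $\int\theta_g(v^*v)\,dg$ is a scalar $C<\infty$. When the support of $f$ shrinks to $0$, $v$ tends $*$-strongly to $1$, with $\|v\|\leq1$.

Let $b\in\gN_E\cap B$ and $c=v^*bv$. The Cauchy-Schwarz inequality gives
\[\int|(\theta_g(c)\xi|\eta)|\,dg\leq C^{1/2}\|\eta\|\Big(\int\|\theta_g(bv)\xi\|^2dg\Big)^{1/2}\leq C\|b\|\|\xi\|\|\eta\|.\]
So $c_p=\int e^{-ig\cdot p}\theta_g(c)\,dg$ defines an element of $B$. It satisfies $\theta_g(c_p)=e^{ig\cdot p}c_p$ and $c_p^*c_p\leq C\int\theta_g(v^*b^*bv)\,dg$. As $E$ is normal,
\[E(c_p^*c_p)\leq C\int\theta_g(v^*E(b^*b)v)\,dg\leq C^2\|E(b^*b)\|.\]
Therefore $w_p^*c_p$ and $c_pw_p^*$ belong to $\gN_E\cap B^\theta$.

Let $q\in B^\theta$ be a projection such that $(\gN_E\cap B^\theta)q=0$. Then $c_pq=0$ for all $p$, so $cq=0$ by injectivity of the Fourier transform. Letting $v\to1$, we get $bq=0$ for all $b\in\gN_E\cap B$, hence $q=0$. This proves the first assertion.

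For $\xi\in L^2(P)$ and $\zeta\in L^2(M)$, put
\[F(g)=(\Lambda_E(\theta_g(c))\xi|\zeta)=(\Lambda_E(\theta_g(b))\theta_g(v)\xi|\theta_g(v)\zeta).\]
The uniform norm and the $L^1$-norm of $F$ are at most a constant times $\|\xi\|\|\zeta\|$. We claim that $F$ is continuous, with Fourier transform $p\mapsto(\Lambda_E(c_p)\xi|\zeta)$. This follows from (\ref{closed}) when $\xi=\Lambda_\psi(z)$ and $\zeta$ is in the range of some $Jy^*J$ with $y\in\gN_{\psi\circ E}$; the general case follows by density.

Suppose that $\zeta$ is orthogonal to $\Lambda_E(\gN_E\cap B^\theta)L^2(P)$. This set contains $\Lambda_E(c_p)\xi=\Lambda_E(c_pw_p^*)w_p\xi$, so $F=0$. In particular $(\Lambda_E(b)v\xi|v\zeta)=0$. Letting $v\to1$, we see that $\zeta$ is orthogonal to $\Lambda_E(b)\xi$.
\end{proof}

\subsection{Proposition}
\label{cross}
{\it Let $E_1\in\cP(S_1,S_0)$, and let $(S_i,E_i)$ be the associated tower. Suppose that $E_2$ is total over $S_0$ and that $E_3$ is semi-finite over $S_1$. Let $\theta$ be an action of $G$ on $S_1$ which preserves $S_0$, commutes with $E_1$, and has a family of eigen-unitaries in $S'_0\cap S_1$. Let $\beta$ be a strictly outer action of $G$ on a factor $F$, and put
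\[M_i=(S_i\otimes F)\rtimes_{\theta\otimes\beta}G\qquad(i=0,1).\]
Then $M_0\subset M_1$ has depth 2, $M'_0\cap M_1=(S'_0\cap S_1)^\theta$, and $Z(M_i)=Z(S_i)^\theta$. Moreover, there is a regular $T_1\in\cP(M_1,M_0)$ such that $\sigma^{T_1}$ is the restriction of $\sigma^{E_1}$.}

\begin{proof}
The canonical implementations extend $\theta$ to each $S_i$, and the extension commutes with $E_i$. Write $\bar S_i=S_i\otimes F$, $\bar E_i=E_i\otimes id$ and $\bar\theta=\theta\otimes\beta$.

\emph{The tower.} By \ref{cp}(b), $J_1M_0J_1$ is generated by $1\otimes\bar S_2'$ and the $\lambda_{-g}\otimes u_g$, where $u$ is the canonical implementation of $\bar\theta$ on $L^2(\bar S_1)$. By \ref{cp}(a), $M_2=\bar S_2\rtimes G$. In the same way, $M_3=\bar S_3\rtimes G$.

\emph{Relative commutants.} Since $\theta$ is unitarily implemented on $L^2(S_j)$, we have
\[M_j\subset(\cL(L^2(S_j))\otimes F)\rtimes G\cong\cL(L^2(S_j))\otimes(F\rtimes_\beta G).\]
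The relative commutant of $F$ in the last algebra is $\cL(L^2(S_j))$, which is fixed by the dual action. So $F'\cap M_j=F'\cap\bar S_j=S_j$. Taking the elements which commute also with $S_i$ and with the $\lambda_g$, we obtain
\[M'_i\cap M_j=(S'_i\cap S_j)^\theta\qquad(0\leq i\leq j\leq3).\]

\emph{Operator-valued weights.} The map $id\otimes\bar E_i$, defined on $\cL(L^2(G))\otimes\bar S_i$, commutes with $\Ad\lambda_{-g}\otimes\bar\theta_g$. By \ref{cp}(a), it restricts to a normal faithful operator-valued weight $\hat E_i$ from $M_i$ to $M_{i-1}$. We have $\hat E_i\circ\pi=\pi\circ\bar E_i$, so $\hat E_i$ is semi-finite. It commutes with the dual action. Hence, for a weight $\psi$ on $\bar S_{i-1}$, the weight $\tilde\psi\circ\hat E_i$ is the dual weight of $\psi\circ\bar E_i$. By \ref{cp}(b), $\sigma^{\hat E_1}$ is the restriction of $\sigma^{E_1}$, and, on $L^2(G)\otimes L^2(S_1)\otimes L^2(F)$,
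\[\Lambda_{\hat E_2}(a)=1\otimes\Lambda_{E_2}(a)\otimes1\qquad(a\in\gN_{E_2}\cap S_2^\theta).\]

\emph{Conclusion.} Lemma \ref{average}, applied to $S_0\subset S_1\subset S_2$, now shows that $\hat E_2$ is total over $M_0$. So the depth is 2, by \ref{total}. If $J$ is the conjugation of $L^2(S_1)$, the operators $Jw_{-p}J$ form a family of eigen-unitaries in $S'_1\cap S_2$. So \ref{average}, applied to $S_1\subset S_2\subset S_3$, shows that $\hat E_3$ is semi-finite over $M_1$. By \ref{semifinite}, $T_1=\hat E_1$ is regular.
\end{proof}

\section{Realization of flows}
\label{flows}
We apply \ref{cross} to the tensor product of two inclusions (\ref{affine}, \ref{twist}), whose weights are scaled in opposite ways. This realizes all flows (\ref{real}), and shows that the condition in \ref{main} can fail (\ref{counter}).

\subsection{Lemma}
\label{affine}
{\it There are an irreducible inclusion of injective factors $R_0\subset R_1$ with separable preduals, $E^R_1\in\cP(R_1,R_0)$, and a flow $\delta$ on $R_1$ preserving $R_0$, such that:

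(i) $E^R_2$ is total over $R_0$, and $E^R_3$ is total over $R_1$;

(ii) $E^R_1\circ\delta_a=e^{-a}\,\delta_a\circ E^R_1$ for all $a\in\R$.}

\begin{proof}
Let the affine group $\R\rtimes\R^*_+$ act strictly outerly on the hyperfinite $\mathrm{II}_1$ factor $R_0$. Let $\alpha$ be the restriction of this action to the translations, $R_1=R_0\rtimes_\alpha\R$, and $E^R_1=\int\hat\alpha_p\,dp$. As $R_1$ embeds in the crossed product by the affine group, $R'_0\cap R_1=\C$. Conjugation by the dilations gives a flow $\delta$ on $R_1$, which preserves $R_0$ and satisfies $\delta_a(\lambda_t)=\lambda_{e^at}$. We have $\hat\alpha_p\circ\delta_a=\delta_a\circ\hat\alpha_{e^ap}$, whence (ii).

By \ref{cp}(b), the basic construction is $R_2=\cL(L^2(\R))\otimes R_0$, which is $R_1\rtimes_{\hat\alpha}\R$ by Takesaki duality. As $R'_1\cap R_2=\C$, $E^R_2$ is proportional to the operator-valued weight $E$ of this crossed product. Its elements $\lambda(f)$, $f\in C_c(\R)$, commute with $R_0$, approximate $1$, and satisfy $\Lambda_E(\lambda(f))\xi=f\otimes\xi$. So $E^R_2$ is total over $R_0$. The same argument applies one step higher.
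\end{proof}

\subsection{Lemma}
\label{twist}
{\it Let $\kappa$ be a flow on a von Neumann algebra $N$. There are a von Neumann algebra $Q\supset N$, a weight $\Phi$ on $Q$, and an action $\vartheta$ of $\R^2$ on $Q$ with a family of eigen-unitaries, such that
\[Q^\vartheta=N,\qquad\Phi\circ\vartheta_{(s,r)}=e^{r-s}\Phi,\qquad\sigma^\Phi_t|_N=\kappa_t,\qquad Z(Q)^\vartheta=Z(N)^\kappa.\]
If $N$ is injective, or has separable predual, the same is true of $Q$.}

\begin{proof}
Let $C$ be the crossed product of $N$ by a modular group, with canonical unitaries $h^{ia}$, trace $\tau_C$ and dual action $\vartheta^1$. We have $\vartheta^1_s(h^{ia})=e^{-isa}h^{ia}$ and $\tau_C\circ\vartheta^1_s=e^{-s}\tau_C$. The canonical extension $\tilde\kappa$ of $\kappa$ is a flow on $C$ which preserves $\tau_C$ and commutes with $\vartheta^1$ [HS].

Let $Q=C\rtimes_{\tilde\kappa}\R$, with canonical unitaries $k^{it}$ and dual action $\vartheta^2$, so that $\vartheta^2_r(k)=e^{-r}k$. The dual weight $\tau$ of $\tau_C$ is a trace, invariant under $\vartheta^2$. Extend $\vartheta^1$ to $Q$ by $\vartheta^1_s(k)=k$. This flow commutes with $\vartheta^2$, and $\tau\circ\vartheta^1_s=e^{-s}\tau$.

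Put $\vartheta_{(s,r)}=\vartheta^1_s\circ\vartheta^2_r$, $\Phi=\tau(k\,\cdot)$ and $w_{(a,b)}=h^{-ia}k^{-ib}$. Then $w$ is a family of eigen-unitaries, and the first two formulas follow. The third holds because $\sigma_t^\Phi=\Ad k^{it}$. Finally, $Z(N)\subset Z(C)$, so an element of $N$ is central in $Q$ exactly when it belongs to $Z(N)$ and commutes with the $k^{it}$. The last assertion holds because $Q$ is obtained from $N$ by two crossed products by $\R$.
\end{proof}

\subsection{Theorem}
\label{real}
{\it Let $\kappa$ be a flow on a von Neumann algebra $N$ with separable predual. There are a depth 2 inclusion $M_0\subset M_1$ with separable preduals and a regular $T_1\in\cP(M_1,M_0)$ such that
\[(M'_0\cap M_1,\sigma^{T_1})\cong(N,\kappa).\]
Moreover, $M_0$ is an injective factor, $Z(M_1)=Z(N)^\kappa$, and $M_1$ is injective if $N$ is injective.}

\begin{proof}
With the notations of \ref{affine} and \ref{twist}, put
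\[S_0=R_0\otimes\C,\quad S_1=R_1\otimes Q,\quad E_1=E^R_1\otimes\Phi,\quad\theta_{(s,r)}=\delta_{r-s}\otimes\vartheta_{(s,r)}.\]
By \ref{affine}(i) and \ref{scalars}, $E_2$ is total over $S_0$ and $E_3$ is semi-finite over $S_1$. The two scaling factors cancel, so $\theta$ commutes with $E_1$. We have $S'_0\cap S_1=Q$, $Z(S_1)=Z(Q)$ and $\sigma^{E_1}=\sigma^\Phi$. It remains to apply \ref{cross}, with $F$ the hyperfinite $\mathrm{II}_1$ factor.
\end{proof}

\subsection{Corollary}
\label{counter}
{\it (i) There is a depth 2 inclusion of injective factors $M_0\subset M_1$, with separable preduals and with a regular operator-valued weight, such that $\gG(T_1,\chi)$ is not a measured quantum groupoid for any $T_1$ and any $\chi$. Neither $M_0\subset M_1$ nor $M_1\subset M_2$ is the crossed product by an outer action of a measured quantum groupoid.

(ii) There are inclusions which satisfy the conditions of \ref{main}, although some regular $T_1$ does not satisfy the modular hypothesis.}

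\begin{proof}
Take an ergodic non-singular transformation with no equivalent $\sigma$-finite invariant measure [O]. Its suspension is an ergodic flow $\kappa$ on an algebra $N=L^\infty(Y)$ with no invariant weight. Apply \ref{real}. The central flow is $\kappa$, so the first assertion of (i) follows from \ref{main}. As $N$ is abelian, \ref{ovw}(b) and (\ref{mirror}) show that every element of $\cP(M_1,M_0)$ or $\cP(M_2,M_1)$ has a modular group conjugate to $\kappa$. The second assertion then follows from \ref{mqg}(c).

For (ii), apply \ref{real} to $\kappa\otimes id$ on the properly infinite algebra $L^\infty(Y)\otimes\cL(\ell^2)$. This flow has no invariant weight. Indeed, the proof of \ref{finite} applies, with $\tau$ replaced by a product trace and $\natural$ by the slice map of a faithful normal state of $\cL(\ell^2)$; it would give an invariant weight for $\kappa$.
\end{proof}

\section{A depth 2 inclusion with no regular operator-valued weight}
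\label{last}
We construct an irreducible bimodule which is isomorphic to its conjugate (\ref{conj}) and whose square is a multiple of itself (\ref{square}). This gives depth 2. Regularity would produce a Weyl relation for a positive operator, which is impossible (\ref{nonreg}).

\subsection{A half-sided modular inclusion}
\label{fock}
On $K=L^2(\R)$, define
\[(\Delta_0^{it}f)(x)=f(x-2\pi t),\qquad J_0f=\bar f,\qquad(V_rf)(x)=e^{ire^x}f(x).\]
Then $\Delta_0^{it}V_r\Delta_0^{-it}=V_{e^{-2\pi t}r}$ and $J_0V_rJ_0=V_{-r}$. Let $K_0$ be the real subspace of fixed vectors of $J_0\Delta_0^{1/2}$. It is invariant under $\Delta_0^{it}$, and $K_0+iK_0$ is dense in $K$. It consists of the functions in the Hardy space of the strip $0<\mathrm{Im}\,x<\pi$ whose boundary values satisfy $f(x+i\pi)=\overline{f(x)}$. For $r\geq0$, the function $e^{ire^x}$ is bounded in this strip and has the same symmetry, so $V_rK_0\subset K_0$.

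Let $\cF$ be the full Fock space of $K\otimes\ell^2(\mathbb N)$, with vacuum $\Omega$. For $f\in K$, let $\ell_n(f)$ and $\ell'_n(f)$ be the left and right creation operators of $f\otimes e_n$. Let $\cM$ be the von Neumann algebra generated by the operators
\[s_n(f)=\ell_n(f)+\ell_n(f)^*\qquad(f\in K_0,\ n\in\mathbb N).\]
By [Sh] (see [CL] for this formulation), $\Omega$ is cyclic and separating for $\cM$. The modular group $\sigma$ satisfies $\sigma_t(s_n(f))=s_n(\Delta_0^{it}f)$. The modular conjugation $J$ applies $J_0$ to each letter of a word and reverses their order. In particular, $\ell'_n(h)+\ell'_n(h)^*\in\cM'$ for $h\in J_0K_0$.

Let $U_r$ be the second quantization of $V_r\otimes1$. Then $JU_rJ=U_{-r}$. For $r\geq0$, $\varepsilon_r=\Ad U_r$ is an endomorphism of $\cM$, and
\begin{equation}
\label{axb}
\varepsilon_r\circ\varepsilon_{r'}=\varepsilon_{r+r'},\qquad\sigma_t\circ\varepsilon_r=\varepsilon_{e^{-2\pi t}r}\circ\sigma_t.
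\end{equation}

\subsection{The inclusion}
\label{incl}
Let $P=\cM\rtimes_\sigma\R$, with canonical unitaries $\lambda_t$, and let $\pi:P\to\cL(K)\otimes\cM$ be its defining representation. Let $L_t$ be the translations on $K$. Considering $\cM$ as a subalgebra of $P$, we define a normal unital injective homomorphism
\[\rho=(id\otimes\varepsilon_1)\circ\pi:P\to\cL(K)\otimes\cM\subset\cL(K)\otimes P.\]
Thus $\rho(x)=\int^\oplus\varepsilon_1\sigma_{-s}(x)\,ds$ for $x\in\cM$, and $\rho(\lambda_t)=L_t\otimes1$. We put
\[M_0=\rho(P)\subset M_1=\cL(K)\otimes P.\]

\subsection{Lemma}
\label{irr}
{\it We have $M'_0\cap M_1=\C$.}

\begin{proof}
Let $y\in M'_0\cap M_1$, and $z=(id\otimes\pi)(y)\in\cL(L^2(\R^2))\otimes\cM$. For $(s,u)\in\R^2$, put
\[g(s,u)=\Delta_0^{-iu}V_1\Delta_0^{-is}=V_{e^{2\pi u}}\Delta_0^{-i(s+u)}.\]
For $f\in K_0$, $z$ commutes with
\[Y_n(f)=(id\otimes\pi)\rho(s_n(f))=\int^\oplus s_n(g(s,u)f)\,ds\,du.\]

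\emph{Step 1: $z\in\cL(L^2(\R^2))\otimes1$.} Let $q_n$ be the projection of $\cF$ onto the span of the words whose last letter is in $K\otimes e_n$. The $q_n$ are mutually orthogonal, so they tend strongly to $0$. We claim that
\begin{equation}
\label{limit}
(1-q_n)z(\zeta\otimes e_n)\to0\qquad\text{for all }\zeta\in L^2(\R^2)\otimes K,
\end{equation}
where $K\otimes e_n$ is viewed in the one-particle space. By linearity and density, we may take $\zeta=\xi\otimes h$ with $h\in J_0K_0$. Then $\zeta\otimes e_n=(\ell'_n(h)+\ell'_n(h)^*)(\xi\otimes\Omega)$, and this operator commutes with $z$. As $\ell'_n(h)=q_n\ell'_n(h)$, we get
\[(1-q_n)z(\zeta\otimes e_n)=(1-q_n)\ell'_n(h)^*q_nz(\xi\otimes\Omega)\to0.\]

Fix a unit vector $f\in K_0$, and write $Y_n(f)=C_n+C_n^*$, where $C_n=\int^\oplus\ell_n(g(s,u)f)\,ds\,du$. The $C_n$ are isometries with orthogonal ranges, so $C_n^*\to0$ strongly. For $\xi\in L^2(\R^2)$, write $z(\xi\otimes\Omega)=\xi'\otimes\Omega+\eta$, with $\eta$ orthogonal to $L^2(\R^2)\otimes\Omega$. We have $q_nC_n\eta=C_nq_n\eta$ and $(1-q_n)C_n(\xi'\otimes\Omega)=0$. Hence
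\[\|(1-q_n)Y_n(f)z(\xi\otimes\Omega)\|\to\|\eta\|.\]
On the other hand, $Y_n(f)(\xi\otimes\Omega)=\zeta\otimes e_n$, where $\zeta$ does not depend on $n$. Since $z$ commutes with $Y_n(f)$, (\ref{limit}) gives $\eta=0$. So $z$ preserves $L^2(\R^2)\otimes\Omega$. As $\Omega$ is separating for $\cM$, we get $z=z_0\otimes1$.

\emph{Step 2: $z_0$ is a scalar.} The operator $z_0$ commutes with all slices of the self-adjoint operators $Y_n(f)$. So it commutes with the multiplications by the functions $(s,u)\mapsto(g(s,u)f|h)$, for $f\in K_0$ and $h\in K$, and by their conjugates. The map $g$ is injective, so countably many of these continuous functions separate the points of $\R^2$. They generate $L^\infty(\R^2)$, and therefore $z_0\in L^\infty(\R^2)$.

Since $y$ commutes with $\rho(\lambda_t)$, the function $z_0$ is invariant under translations in $s$. Since $z\in\cL(K)\otimes\pi(P)$, it is invariant under translations in $u$, by \ref{cp}(a). So it is constant.
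\end{proof}

\subsection{Lemma}
\label{conj}
{\it The tower of $M_0\subset M_1$ is given by $M_i=\cL(K^{\otimes i})\otimes P$ for $i\geq1$, the embedding of $M_i$ in $M_{i+1}$ being $id\otimes\rho$.}

\begin{proof}
Let $X_1$ be the $\cM$-bimodule $\cF$, with left action $\varepsilon_1(x)$ and right action $Jy^*J$. Using $J$, its conjugate is identified with $\cF$, with left action $x$ and right action $J\varepsilon_1(y)^*J=U_1^*Jy^*JU_1$. So $U_1$ is an isomorphism from $\overline{X_1}$ onto $X_1$.

Consider the $P$-bimodule
\[X=L^2(P)\otimes_\cM X_1\otimes_\cM L^2(P).\]
Conjugation reverses the order of relative tensor products, and it exchanges the two outer factors. Therefore $\overline X\cong X$. By \ref{cp}(b), the first factor is $K\otimes L^2(\cM)$, where $P$ acts by $\pi$, and $\cM$ acts on the right of the second leg. So $X$ is $K\otimes L^2(P)$, with left action $\rho$ and the standard right action.

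Now $L^2(M_1)=K\otimes(L^2(P)\otimes\overline K)=K\otimes\overline X$. Here $M_1=\cL(K)\otimes P$ acts through the left action of $P$ on $\overline X$, and $M_0\cong P$ acts on the right through the right action on $\overline X$. Replacing $\overline X$ by $X$, we get $L^2(M_1)\cong K\otimes K\otimes L^2(P)$, where $M_1$ acts by $id\otimes\rho$ and the right action of $P$ is the standard one. The commutant of this right action is $M_2=\cL(K\otimes K)\otimes P$. Thus $M_1\subset M_2$ is the tensor product of $M_0\subset M_1$ by $\cL(K)$, and the result follows by induction.
\end{proof}

\subsection{Lemma}
\label{square}
{\it Let $b$ be the multiplication on $K$ by $b(u)=\frac1{2\pi}\log(1+e^{2\pi u})$. Let $\hat\sigma$ be the dual action on $P$, with $\hat\sigma_p(\lambda_t)=e^{-ipt}\lambda_t$. There is a unitary $W\in M_2$ such that, for all $y\in P$ and $p\in\R$,
\[W\,(id\otimes\rho)\rho(y)\,W^*=\rho(y)_{13},\qquad(id\otimes id\otimes\hat\sigma_p)(W)=(1\otimes e^{-ipb}\otimes1)W.\]}

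\begin{proof}
Denote by $(s,u)$ the variables in $K\otimes K=L^2(\R^2)$. For $x\in\cM$, the operator $(id\otimes\rho)\rho(x)$ is the function whose value at $(s,u)$ is, by (\ref{axb}),
\[\varepsilon_1\sigma_{-u}\varepsilon_1\sigma_{-s}(x)=\varepsilon_{1+e^{2\pi u}}\sigma_{-u-s}(x)=\sigma_{-b(u)}\varepsilon_1\sigma_{-(s+u-b(u))}(x).\]
Let $Y=1\otimes\int^\oplus\lambda_{b(u)}\,du$, and let $Z$ be the unitary of $L^2(\R^2)$ given by $(Z\xi)(s,u)=\xi(s-u+b(u),u)$. Put $W=(Z\otimes1)Y$. Conjugation by $Y$ removes $\sigma_{-b(u)}$, and conjugation by $Z$ then leaves $\varepsilon_1\sigma_{-s}(x)$. This proves the first formula for $y\in\cM$. It holds for $y=\lambda_t$ because $W$ commutes with $L_t\otimes1\otimes1$. The second formula holds because $Z$ commutes with the functions of $u$.
\end{proof}

\subsection{Theorem}
\label{nonreg}
{\it The inclusion $M_0\subset M_1$ of \ref{incl} is an irreducible depth 2 inclusion of $\mathrm{II}_\infty$ factors with separable preduals, and $\cP(M_1,M_0)$ is not empty. For every $T_1\in\cP(M_1,M_0)$, the restriction of $T_2$ to $M'_0\cap M_2$ is not semi-finite, and the restriction of $T_3$ to $M'_1\cap M_3$ is not semi-finite.

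In particular, neither $M_0\subset M_1$ nor $M_1\subset M_2$ is the crossed product by an action of a measured quantum groupoid.}

\begin{proof}
By \ref{irr}, the inclusion is irreducible, so $P$ is a factor. It has a trace $\tau$ such that $\tau\circ\hat\sigma_p=e^{-p}\tau$, so it is of type $\mathrm{II}_\infty$. By \ref{ovw}(a), there are trace-preserving operator-valued weights from each $M_i$ to $M_{i-1}$.

By \ref{irr} and \ref{square}, the map $\iota(y)=W^*(1\otimes y\otimes1)W$ is an isomorphism from $\cL(K)$ onto $M'_0\cap M_2$. Let $W'=(id\otimes id\otimes\rho)(W)$ be the image of $W$ in $M_3$. Then $\Ad(W_{134}W')$ sends $M_0$ onto $\rho(P)_{14}$, and $M'_0\cap M_2$ onto the copy of $\cL(K)$ on the second leg. By \ref{irr}, it sends $M'_0\cap M_3$ onto the copy of $\cL(K\otimes K)$ on the second and third legs. So the derived tower is
\[\C\subset\cL(K)\otimes1\subset\cL(K)\otimes\cL(K),\]
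which is a basic construction. The depth is 2.

Let $T\in\cP(M_2,M_1)$ be trace-preserving, and $\vartheta_p=id\otimes id\otimes\hat\sigma_p$. The flow $\vartheta$ fixes $M_1$ pointwise, because $M_1\subset\cL(K\otimes K)\otimes\cM$. It multiplies the trace of $M_2$ by $e^{-p}$. By the uniqueness in \ref{ovw}(a), $T\circ\vartheta_p=e^{-p}T$. Moreover, \ref{square} gives
\[\vartheta_p(\iota(y))=\iota(e^{ipb}ye^{-ipb}).\]
Suppose that $T$ is semi-finite on $M'_0\cap M_2$. Then $T\circ\iota=\Tr(D\,\cdot)$ for a positive non-singular operator $D$ on $K$, and $e^{-ipb}De^{ipb}=e^{-p}D$. Hence
\[D^{it}e^{ipb}D^{-it}=e^{ip(b-t)}\qquad(p,t\in\R),\]
so $b$ is unitarily equivalent to $b-t$ for every $t$. This is impossible, since $b\geq0$.

By \ref{semifinite}, no element of $\cP(M_2,M_1)$ is semi-finite over $M_0$. By \ref{conj}, $M_1\subset M_2\subset M_3$ is the tensor product of $M_0\subset M_1\subset M_2$ by $\cL(K)$. So $id\otimes T$ is not semi-finite over $M_1$, and, by \ref{semifinite} again, no element of $\cP(M_3,M_2)$ is. The last assertion follows from \ref{mqg}(c).
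\end{proof}

\subsection{Remarks}
Lemmas \ref{conj} and \ref{square} show that $X\otimes_P\overline X\otimes_PX$ is a multiple of the irreducible bimodule $X$. So the inclusion also has depth 2 in the sense of sectors.

Two questions are not settled here. We do not know whether the factors in \ref{nonreg} can be chosen injective. We also do not know whether, for a depth 2 inclusion, one of the two semi-finiteness conditions in the definition of regularity implies the other.

\section{Bibliography}
\noindent
[B] H.-J. Borchers: The CPT-theorem in two-dimensional theories of local observables, {\it Comm. Math. Phys.} {\bf 143} (1992), 315--332.

\noindent
[CL] R. Correa da Silva, G. Lechner: Modular structure and inclusions of twisted Araki-Woods algebras, arXiv:2212.02298.

\noindent
[CT] A. Connes, M. Takesaki: The flow of weights on factors of type III, {\it T\^ohoku Math. J.} {\bf 29} (1977), 473--575.

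\noindent
[E1] M. Enock: Inclusions irr\'eductibles de facteurs et unitaires multiplicatifs II, {\it J. Funct. Anal.} {\bf 154} (1998), 67--109.

\noindent
[E2] M. Enock: Inclusions of von Neumann algebras and quantum groupo\"{\i}ds III, {\it J. Funct. Anal.} {\bf 223} (2005), 311--364; arXiv:math/0405480.

\noindent
[E3] M. Enock: Measured quantum groupoids in action, {\it M\'em. Soc. Math. Fr.} {\bf 114} (2008); arXiv:0710.5364.

\noindent
[E4] M. Enock: Outer actions of measured quantum groupoids, {\it J. Funct. Anal.} {\bf 260} (2011), 1491--1521; arXiv:0909.1206.

\noindent
[EN] M. Enock, R. Nest: Irreducible inclusions of factors, multiplicative unitaries, and Kac algebras, {\it J. Funct. Anal.} {\bf 137} (1996), 466--543.

\noindent
[ET] M. Enock, T. Timmermann: Measured quantum transformation groupoids, arXiv:1501.06422.

\noindent
[EV] M. Enock, J.-M. Vallin: Inclusions of von Neumann algebras and quantum groupo\"{\i}ds, {\it J. Funct. Anal.} {\bf 172} (2000), 249--300.

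\noindent
[H1] U. Haagerup: Operator valued weights in von Neumann algebras I, {\it J. Funct. Anal.} {\bf 32} (1979), 175--206.

\noindent
[H2] U. Haagerup: Operator valued weights in von Neumann algebras II, {\it J. Funct. Anal.} {\bf 33} (1979), 339--361.

\noindent
[HS] U. Haagerup, E. St{\o}rmer: Equivalence of normal states on von Neumann algebras and the flow of weights, {\it Adv. Math.} {\bf 83} (1990), 180--262.

\noindent
[L] F. Lesieur: Measured quantum groupoids, {\it M\'em. Soc. Math. Fr.} {\bf 109} (2007); arXiv:math/0504104.

\noindent
[LTU] R. Longo, Y. Tanimoto, Y. Ueda: Free products in AQFT, arXiv:1706.06070.

\noindent
[O] D. Ornstein: On invariant measures, {\it Bull. Amer. Math. Soc.} {\bf 66} (1960), 297--300.

\noindent
[Sh] D. Shlyakhtenko: Free quasi-free states, {\it Pacific J. Math.} {\bf 177} (1997), 329--368.

\noindent
[T] M. Takesaki: Theory of Operator Algebras II, Springer, 2003.

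\noindent
[V] S. Vaes: Strictly outer actions of groups and quantum groups, {\it J. Reine Angew. Math.} {\bf 578} (2005), 147--184.

\noindent
[Wa] A. Wassermann: Coactions and Yang-Baxter equations for ergodic actions and subfactors, in Operator Algebras and Applications, vol. 2, {\it London Math. Soc. Lecture Notes} {\bf 136} (1988), 203--236.

\noindent
[Wi] H.-W. Wiesbrock: Half-sided modular inclusions of von Neumann algebras, {\it Comm. Math. Phys.} {\bf 157} (1993), 83--92.

\end{document}
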